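# Inverse scattering without spectral assumptions for the discrete PT-symmetric nonlocal nonlinear Schrödinger equation, and blow-up under large nonzero boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** An inverse scattering transform (IST) is constructed for the discrete PT-symmetric nonlocal nonlinear Schrödinger equation with no assumption on the spectrum. It allows multiple eigenvalues, infinitely many eigenvalues and spectral singularities, as well as unequal amplitudes and any phase difference at infinity. It maps the equation exactly to its linearization and determines the lifespan of the solution. The transform is then applied to data with nonzero reflection under large nonzero boundary conditions. If the background amplitude is at least 1.04, a sufficiently localized solution can remain bounded only if it is a multi-soliton. In particular, every change of the oscillating soliton at finitely many sites produces an unbounded solution. For the local defocusing Ablowitz–Ladik equation, every sufficiently localized solution other than a multi-soliton blows up in finite time, for every background amplitude greater than 1.

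## 1. Introduction

In 2013, Ablowitz and Musslimani found an integrable nonlinear Schrödinger equation with a parity-time (PT) symmetric nonlocal nonlinearity [1]. One year later they gave its lattice version [2]:

$$
i\dot Q_n=Q_{n+1}-2Q_n+Q_{n-1}-\sigma Q_nQ^*_{-n}(Q_{n+1}+Q_{n-1}),\qquad \sigma=\pm1. \tag{1.1}
$$

Here the dot is $d/dt$ and the asterisk is complex conjugation. Eq. (1.1) is the reduction $R_n=\sigma Q^*_{-n}$ of the Ablowitz–Ladik (AL) system

$$
\begin{aligned}
i\dot Q_n&=(1-Q_nR_n)(Q_{n+1}+Q_{n-1})-2Q_n,\\
-i\dot R_n&=(1-Q_nR_n)(R_{n+1}+R_{n-1})-2R_n .
\end{aligned}\tag{1.2}
$$

The reduction $R_n=Q_n^*$ is the local defocusing AL equation. Even solutions of Eq. (1.1) with $\sigma=1$, and odd solutions with $\sigma=-1$, satisfy both reductions.

The IST for Eq. (1.1) was developed for decaying data in Refs. [2, 3] and for small nonzero boundary conditions (NZBCs) in Ref. [4]. Building on the local theory [5, 6], Xu and Xu [7] recently treated large NZBCs. They obtained a reconstruction formula and $N$-soliton solutions, including an oscillating soliton and a breather. Their formulation requires equal amplitudes at $\pm\infty$ and a phase difference $0$ or $\pi$. It also requires the scattering coefficients to have finitely many zeros, all simple and off the continuous spectrum. It does not address the solvability of the inverse problem or the behavior of solutions with nonzero reflection.

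For the local equation, large backgrounds are modulationally unstable, and both regular and singular exact solutions are known [6, 8, 9]. Blow-up of periodic anomalous waves was studied in Ref. [10]. Ref. [11] proves blow-up for data in which the two neighbors of a site have modulus 1, and gives a conditional comparison criterion for general data. Ref. [12] considers data with a single site outside the unit disc. These results do not decide what happens to a localized perturbation of a large background.

In this paper, the initial data are only assumed to satisfy

$$
\sup_n(|Q_n|+|R_n|)<\infty,\quad \sum_{n\ge0}(1+n)\big(|Q_n-Q_+|+|R_n-R_+|\big)<\infty,\quad \mu:=Q_+R_+\in\mathbb C\setminus\{1\}. \tag{1.3}
$$

For Eq. (1.1), $\mu=\sigma Q_+Q_-^*$, where $Q_\pm$ are the limits at $\pm\infty$. The first moment is stronger than the summability stated in Ref. [7]. It is the usual condition for controlling the branch points, which the estimates there exclude. By *large NZBCs* we mean that, in addition,

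$$
\sum_{n\le0}(1+|n|)\big(|Q_n-Q_-|+|R_n-R_-|\big)<\infty,\qquad Q_-R_-=\mu>1. \tag{1.4}
$$

There are two main results.

1. Theorem 3.1 solves the initial value problem for all data (1.3) with $Q_nR_n\neq1$, and gives the exact lifespan for Eq. (1.1). The boundary and spectral restrictions listed above are removed.
2. Theorem 4.4 concerns sufficiently localized data under large NZBCs. Unless the data are a multi-soliton, the solution is unbounded whenever $\mu>\mu_*$, where $\mu_*<14/13$ is an explicit constant. If $R_n=Q_n^*$, it blows up in finite time for every $\mu>1$.

Several ideas come from earlier work. Passing to a second-order matrix operator is the lattice analogue of the approach of Demontis and van der Mee [13]. The splitting of the reflection coefficient by a Weyl function follows Rybkin's treatment of KdV [14]. It is related to the contour methods for spectral singularities [15, 16], which were applied to the focusing AL equation in Ref. [17]. The study of the Marchenko equation at a front goes back to Khruslov [18]. Our front speed is the usual linear spreading speed [19], and the Schur function argument in Appendix A.3 is modeled on Ref. [20].

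The paper is arranged as follows. Section 2 constructs the scattering data, and Section 3 solves the inverse problem. Section 4 treats nonzero reflection under large NZBCs, and Section 5 contains the conclusions. The longer proofs are in the Appendix.

## 2. Direct scattering problem

### 2.1 Lax pair

Fix $\kappa=\sqrt{1-\mu}$ and $\varepsilon=-i\kappa^2$, and let $\sigma_1,\sigma_3$ be the Pauli matrices. Define

$$
q_n=\frac1\kappa\begin{pmatrix}0&e^{-2i\mu t}Q_n\\ e^{2i\mu t}R_n&0\end{pmatrix},\quad
q_+=\frac1\kappa\begin{pmatrix}0&Q_+\\R_+&0\end{pmatrix},\quad
a_n=\frac{1-Q_nR_n}{\kappa^2},\quad \Delta_n=\prod_{k\ge n}a_k .
$$

With $h_n=q_{n+1}+q_{n-1}$, Eq. (1.2) gives

$$
\dot q_n=\varepsilon\sigma_3(a_nh_n-2q_n),\qquad \dot a_nI=\varepsilon a_n\sigma_3[q_n,h_n]. \tag{2.1}
$$

This is a polynomial ordinary differential equation for $q-q_+$, both in $\ell^\infty$ and in the Banach space defined by (1.3). By Gronwall's inequality, the second norm stays finite as long as the first does. We denote the common lifespan by $t_{\max}$. The solution is analytic in $t$, and $a_n(t)\ne0$ if $a_n(0)\neq0$.

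Let $(Su)_n=u_{n+1}$, $T=a_nS$ and $B_n=q_{n-1}-q_n$. We use the operators

$$
J=S^{-1}+B_n+T,\qquad P=\varepsilon\sigma_3(T^2-h_nT-1),\qquad
L=\kappa\begin{pmatrix}T&-(q_n)_{12}\\ (q_{n-1})_{21}&S^{-1}\end{pmatrix}.
$$

They satisfy (see Appendix A.1)

$$
\dot J=[P,J],\qquad L+L^{-1}=\kappa J. \tag{2.2}
$$

The symbols of $P$ and $L$ at $+\infty$ are

$$
P_+(\lambda)=\varepsilon\sigma_3(\lambda^2-2\lambda q_+-1),\qquad
L_+(\lambda)=\begin{pmatrix}\kappa\lambda&-Q_+\\R_+&\kappa/\lambda\end{pmatrix}.
$$

The scattering problem, for $2\times2$ matrices $U_n$, is

$$
U_{n-1}+B_nU_n+a_nU_{n+1}=(\lambda+\lambda^{-1})U_n. \tag{2.3}
$$

### 2.2 Eigenfunctions and their analyticity

Let $\mathcal W$ be the Banach algebra of power series in $\lambda$ with absolutely summable matrix coefficients.

**Lemma 2.1.** *Eq. (2.3) has a unique solution $\Psi_n=\sum_{m\ge n}K(n,m)\lambda^m$ such that $\lambda^{-n}\Psi_n\to I$ in $\mathcal W$ as $n\to+\infty$. Moreover,*

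$$
K(n,n)=I,\quad K(n,n+1)=q_+-q_n,\quad L\Psi=\Psi L_+(\lambda),\quad \dot\Psi=P\Psi-\Psi P_+(\lambda). \tag{2.4}
$$

*Proof.* For $\chi_n=\lambda^{-n}\Psi_n$, the summation form of Eq. (2.3) is

$$
\chi_n=I-\sum_{k>n}\big(\lambda+\lambda^3+\dots+\lambda^{2(k-n)-1}\big)\big(B_k\chi_k+(a_k-1)\lambda\chi_{k+1}\big). \tag{2.5}
$$

The polynomial factor has norm $k-n$. By (1.3), the Neumann series converges in $\mathcal W$ on a half-line of large $n$, and $\chi_n\to I$. Its sum is analytic in the potential, so also $\dot\chi_n\to0$. Backward recursion defines $\Psi_n$ for all $n$. The coefficient of $\lambda^n$ in Eq. (2.3) gives $K(n,n+1)-K(n-1,n)=B_n$, and hence the stated value of $K(n,n+1)$.

For $|\lambda|=1$ and $\lambda\ne\pm1$, the columns of $\Psi_n(\lambda)$ and $\widetilde\Psi_n(\lambda):=\Psi_n(1/\lambda)$ form a basis of solutions for large $n$. Thus a solution tending to zero vanishes. This proves uniqueness. It also proves the last two identities, because by (2.2) the difference of the two sides of each is such a solution. ∎

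Put $U^\#=\sigma_1U^{\mathsf T}\sigma_1$. This operation reverses products and fixes off-diagonal matrices. For two solutions of Eq. (2.3), the Wronskian $W_n(U,V)=U_n^\#V_{n-1}-U_{n-1}^\#V_n$ therefore obeys $W_n=a_nW_{n+1}$. Letting $n\to+\infty$ yields

$$
W_n(\Psi,\Psi)=0,\qquad W_n(\Psi,\widetilde\Psi)=\Delta_n(\lambda-\lambda^{-1})I. \tag{2.6}
$$

**Lemma 2.2.** *Eq. (2.3) has a solution $Y_n$, analytic for small $\lambda\neq0$, with*

$$
Y_n=\Delta_n\lambda^{-n}\big(I+(q_{n-1}-q_+)\lambda+O(\lambda^2)\big),\qquad W_n(\Psi,Y)=\Delta_n(\lambda-\lambda^{-1})I. \tag{2.7}
$$

*Under (1.4), it extends meromorphically to $|\lambda|<1$.*

*Proof.* For small $|\lambda|$, the right-hand side of

$$
M_n=\big(1+\lambda^2-\lambda B_n-\lambda^2a_{n-1}M_{n-1}\big)^{-1} \tag{2.8}
$$

is a contraction on the set $\sup_n\|M_n-I\|\le1/2$. Its fixed point is analytic in $\lambda$ and in the potential. Set

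$$
\Theta_n=\Psi_{n-1}^\#-\lambda a_{n-1}\Psi_n^\#M_{n-1},\qquad Y_n=\Delta_n(\lambda^{-1}-\lambda)\Theta_n^{-1}.
$$

Eqs. (2.3) and (2.8) give $\Theta_{n+1}=\lambda\Theta_nM_n$, so $Y_n=\lambda a_nM_nY_{n+1}$. Hence $Y$ solves Eq. (2.3) and $W_n(\Psi,Y)=-\Theta_nY_n$. The expansion follows from (2.4).

Under (1.4), the reflected version of Eq. (2.5) gives a solution of

$$
\Xi_{n+1}+B_n\Xi_n+a_{n-1}\Xi_{n-1}=(\lambda+\lambda^{-1})\Xi_n
$$

with $\lambda^n\Xi_n\to I$ in $\mathcal W$ as $n\to-\infty$. Then $\lambda^{-1}\Xi_n\Xi_{n+1}^{-1}$ is meromorphic in the disc and solves Eq. (2.8). It equals $M_n$, by uniqueness of the fixed point on a left half-line. ∎

### 2.3 Scattering data

Choose $N$ such that, for $n\ge N$, $a_n\neq0$ and $\chi_n$ is invertible in $\mathcal W$. Define

$$
\rho^0=-\Psi_N^{-1}\widetilde\Psi_N\quad(|\lambda|=1),\qquad \rho^1=\Psi_N^{-1}Y_N\quad(\lambda\text{ small}).
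$$

These functions need not have a common domain, but their Laurent coefficients can be added. The scattering data are the matrices

$$
F(k)=\frac1{2\pi i}\oint_{|\lambda|=1}\rho^0\lambda^{k-1}d\lambda+\frac1{2\pi i}\oint_{|\lambda|=\delta}\rho^1\lambda^{k-1}d\lambda,\qquad k\in\mathbb Z, \tag{2.9}
$$

where $\delta$ is small. For all sufficiently small $\delta$,

$$
\|F\|_\delta:=\sum_{k\ge0}\|F(k)\|+\sum_{k<0}\delta^{|k|}\|F(k)\|<\infty .
$$

We write $\widehat F=\sum_kF(k)\lambda^{-k}$ as a formal series. Formal series whose coefficients of negative powers are summable can be multiplied associatively by elements of $\lambda^j\mathcal W$, since all the sums involved converge absolutely. Identities containing $\widehat F$ are meant in this sense.

**Lemma 2.3.** *The data $F$ do not depend on $N$, and $Y_n=\widetilde\Psi_n+\Psi_n\widehat F$ for all $n$. Consequently,*

$$
K(n,m)+\sum_{l\ge n}K(n,l)F(l+m)=\Delta_n\delta_{nm}I,\qquad m\ge n. \tag{2.10}
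$$

*Proof.* The formal series $U_n=Y_n-\widetilde\Psi_n-\Psi_n\widehat F$ solves Eq. (2.3), and $U_N=0$. By (2.6) and (2.7), $W_N(\Psi,U)=0$, so $U_{N-1}=0$. The recursion gives $U=0$. The coefficient of $\lambda^{-m}$ is Eq. (2.10).

Since $\Psi_n=\lambda^n(I+O(\lambda))$, any formal series $E$ of the above kind has the property

$$
\Psi_nE=O(\lambda^{-n})\ \text{ for all }n\in\mathbb Z\quad\Longrightarrow\quad E=0. \tag{2.11}
$$

Indeed, $n=N$ shows that $E$ has finitely many negative powers, and then $E=O(\lambda^{-2n})$ for every $n$. This proves the independence of $N$. ∎

### 2.4 Symmetries and time evolution

**Lemma 2.4.** *The matrix $G_n:=F(2n+1)$ is off-diagonal, and*

$$
F(2n)=-\sum_{j\ge n}(q_+G_j+G_jq_+). \tag{2.12}
$$

*For $0\le t<t_{\max}$,*

$$
\widehat F(t)=e^{tP_+(\lambda)}\,\widehat F(0)\,e^{-tP_+(1/\lambda)}. \tag{2.13}
$$

*In particular, $G$ solves the linearization of Eq. (2.1) at $q_+$:*

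$$
\dot G_n=\varepsilon\sigma_3\big[G_{n+1}-2G_n+G_{n-1}-2q_+(q_+G_n+G_nq_+)\big]. \tag{2.14}
$$

*Proof.* Both $\Psi$ and $Y$ are invariant under $U_n(\lambda)\mapsto(-1)^n\sigma_3U_n(-\lambda)\sigma_3$. Thus $F(k)$ is diagonal for even $k$ and off-diagonal for odd $k$. Lemmas 2.1 and 2.3 give

$$
\begin{aligned}
(LY)_n-Y_nL_+(1/\lambda)&=\Psi_n\big[L_+(\lambda)\widehat F-\widehat FL_+(1/\lambda)\big],\\
\dot Y_n-(PY)_n+Y_nP_+(1/\lambda)&=\Psi_n\big[\partial_t\widehat F-P_+(\lambda)\widehat F+\widehat FP_+(1/\lambda)\big].
\end{aligned}
$$

By (2.7), both terms on the left of the first line equal $\kappa\Delta_n\lambda^{-n-1}\operatorname{diag}(1,0)+O(\lambda^{-n})$. Likewise, $(PY)_n$ and $Y_nP_+(1/\lambda)$ both equal

$$
\varepsilon\Delta_n\sigma_3\lambda^{-n-2}\big(I-(q_{n-1}+q_+)\lambda\big)+O(\lambda^{-n}).
$$

Both square brackets therefore vanish by (2.11).

The diagonal part of the first bracket gives $F(2n+2)-F(2n)=q_+G_n+G_nq_+$, which is (2.12). The second bracket gives a linear equation whose generator is bounded in $\|\cdot\|_\delta$. Its solution is (2.13), and its off-diagonal part is (2.14). ∎

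## 3. Inverse scattering problem

### 3.1 Reconstruction formula

Eq. (2.13) defines $F(k,t)$ for all complex $t$, as an entire function in the norm $\|\cdot\|_\delta$. Introduce the block row and the block Hankel matrix

$$
f_n(t)=\big(F(n+m,t)\big)_{m>n},\qquad H_n(t)=\big(F(l+m,t)\big)_{l,m>n}.
$$

The operator $H_n(t)$ is compact on summable rows. Its norm tends to zero as $n\to+\infty$, locally uniformly in $t$.

**Theorem 3.1.** *Let the initial data satisfy (1.3), with $Q_nR_n\ne1$ for all $n$.*

*(a) For $0\le t<t_{\max}$ and every $n$, the operator $I+H_n(t)$ is invertible, and*

$$
q_n(t)=q_++\big[f_n(t)\,(I+H_n(t))^{-1}\big]_{n+1}. \tag{3.1}
$$

*(b) For Eq. (1.1), with the convention $\inf\emptyset=\infty$,*

$$
t_{\max}=\inf\{t>0:\ I+H_n(t)\text{ is not invertible for some }n\ge0\}.
$$

*Proof.* The operator is invertible for large $n$. Suppose that it is invertible for some $n$. Eq. (2.10) with $m>n$ gives $(K(n,m))_{m>n}=-f_n(I+H_n)^{-1}$, and (2.4) then gives (3.1). Eq. (2.10) with $m=n$ says that the Schur complement of $I+H_n$ in $I+H_{n-1}$ is $\Delta_nI$. Since $\Delta_n\neq0$, the operator $I+H_{n-1}$ is invertible too. This proves (a).

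Suppose that $t_{\max}<\infty$ and that $I+H_n(t_{\max})$ is invertible for every $n\ge0$. Then (3.1) bounds $Q_n$ and $R_n$ uniformly for $n\ge0$ and $t<t_{\max}$. Since $Q_{-n}=\sigma R_n^*$, the whole solution is bounded and continues past $t_{\max}$. This contradiction, together with (a), proves (b). ∎

### 3.2 Pole contributions and multi-solitons

We call the data a *multi-soliton* if

$$
G_n=\sum_jx_j^{\,n}\,\Pi_j(n)\qquad\text{for all }n\in\mathbb Z,
$$

where the sum is finite, $0<|x_j|<1$, and the $\Pi_j$ are matrix polynomials. Constant data have $F=0$ and are included.

Every stationary solution of Eq. (2.1) satisfying (1.3) is a multi-soliton, because Eq. (2.14) then becomes a recurrence with constant coefficients. An example is the oscillating soliton of Ref. [7]:

$$
e^{-2i\mu t}Q_n=Q_+\frac{1-X_n}{1+X_n},\qquad X_n=X_0\Big(\frac{1-\sqrt\mu}{1+\sqrt\mu}\Big)^n, \tag{3.2}
$$

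where $\sigma=-1$, $\mu=|Q_+|^2>1$, $|X_0|=1$ and $X_0\neq-1$. It has $Q_nR_n\neq1$ at every site.

**Remark 3.2.** In the notation of Ref. [7], the substitution $\phi_n\mapsto\kappa^{-n}\Delta_n\phi_n$ turns the scattering problem into $L\psi=z\psi$. It sends $\phi^+_{n,1}$, $\phi^+_{n,2}$ and $\phi^-_{n,2}/s_{22}$ to $\Psi_n\xi_1$, $\widetilde\Psi_n\xi_2$ and $Y_n\xi_2$, where $\xi_1,\xi_2$ are the background eigenvectors. This follows by comparing asymptotics and Wronskians. Hence $(\rho^0+\rho^1)\xi_2=(s_{12}/s_{22})\xi_1$.

Under the spectral assumptions of Ref. [7], the small circle in (2.9) can be expanded to the unit circle. Then $F$ is a Fourier coefficient of the reflection data plus finitely many residues. In particular, the reflectionless potentials of Ref. [7] are multi-solitons in the above sense.

**Lemma 3.3.** *For a multi-soliton, $\Psi_n$ is rational in $\lambda$. If two multi-solitons agree for all large $n$, and one of them has $Q_nR_n\ne1$ for all $n$, then they agree everywhere.*

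*Proof.* By (2.12) and (2.10), $K(n,m)$ is an exponential polynomial in $m>n$. Thus $\Psi_n$ is rational.

For $k>2N$ the second integral in (2.9) vanishes, so $F(k)$ depends only on the right tail of the data. Two exponential polynomials that agree on a half-line agree everywhere. Both potentials therefore satisfy Eq. (2.10) with the same $F$, and this equation has a unique solution by Theorem 3.1. ∎

## 4. Solutions with nonzero reflection under large NZBCs

Throughout this section, (1.3) and (1.4) hold. Sites with $Q_nR_n=1$ are allowed.

### 4.1 Uniformization variable and front speed

Put $c=\sqrt\mu$, $r=\sqrt{\mu-1}$, $\kappa=ir$, $\alpha=c+r$ and $\beta=c-r=1/\alpha$. For $\operatorname{Re}p>0$, define

$$
b_\alpha=\frac{\alpha-p}{\alpha+p},\quad b_\beta=\frac{\beta-p}{\beta+p},\quad x=b_\alpha b_\beta,\quad g_1=-\frac{iQ_+}{c}b_\alpha,\quad g_2=\frac{iR_+}{c}b_\beta .
$$

We identify $x$ with $\lambda^2$. The map $p\mapsto x$ covers the unit disc twice, with $x(1/p)=x(p)$. One has $g_1g_2=x$ and $Q_+g_2+R_+g_1=\kappa(x-1)$. Therefore

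$$
E_p(2n)=x^nI,\qquad E_p(2n+1)=x^n\begin{pmatrix}0&g_1\\g_2&0\end{pmatrix}
$$

satisfies (2.12). Substitution in Eq. (2.14) shows that it evolves by the factor $e^{t\Omega(p)}$, where

$$
\Omega=irc\,\frac{(1-x)(b_\alpha+b_\beta)}{x},\qquad
\Omega^2=4\mu^2-\big[2+r^2(x+x^{-1})\big]^2. \tag{4.1}
$$

Note that $\Omega(1/p)=-\Omega(p)$ and $\Omega(1/p^*)=\Omega(p)^*$.

For $\eta>0$, let $\omega(\eta)$ be the maximum of $\operatorname{Re}\Omega$ on the curve $|x(p)|=e^{-\eta}$. By (4.1), $\omega$ is continuous and positive, has a positive limit at $0$, and grows like $r^2e^\eta$. Hence $\omega(\eta)/\eta$ attains a positive minimum $v$. Let $\eta_*$ be the smallest minimizer, and set

$$
\Phi=\Omega/v+\log x,\qquad \mathcal C=\{p:\ |x(p)|=e^{-\eta_*}\}.
$$

Finally, define $\mu_*$ by

$$
1-\frac1{\mu_*}=\sup\Big\{\frac{y-2}{(y-1)(1+\cosh\eta)}:\ \eta>0,\ \ y=\eta\tanh\frac\eta2>2\Big\}. \tag{4.2}
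$$

The next lemma is proved in Appendix A.2.

**Lemma 4.1.** *On $\mathcal C$ one has $\operatorname{Re}\Phi\le0$. Equality holds only at critical points of $\Phi$, and one of two cases occurs.*

- *Real case: equality holds at one point $\zeta_1$, with $x(\zeta_1)<0$ and $\Omega(\zeta_1)>0$.*
- *Complex case: equality holds at two distinct points $\zeta_1$ and $\zeta_2=1/\zeta_1^*$, with $\operatorname{Re}\Omega(\zeta_1)>0$ and $\operatorname{Im}\Omega(\zeta_1)\neq0$.*

*The complex case occurs whenever $\mu>\mu_*$. Moreover, $\mu_*<14/13<1.04^2$.*

### 4.2 Determinant representation

We impose the following localization condition.

**(A)** For large $n$, $\Psi_n$ extends meromorphically at $t=0$ to a neighborhood of the disc $|\lambda|\le e^{\eta_*/2}$.

It holds if $|Q_n-Q_+|+|R_n-R_+|=O(e^{-\eta n})$ as $n\to+\infty$ for some $\eta>\eta_*$, since the Neumann series of Eq. (2.5) then converges on such a neighborhood. By Lemma 3.3, it also holds if the data agree with any multi-soliton for large $n$.

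**Lemma 4.2.** *Assume (A). For $n\geq N$ and $0\le t<t_{\max}$,*

$$
\prod_{l>n}a_l(t)^{\,l-n}=\tau_n(t):=\sum_{k\ge0}\frac1{k!}\int\det\Big[\frac1{p_i+p_j}\Big]_{i,j=1}^k\ \prod_{i=1}^kx(p_i)^ne^{t\Omega(p_i)}\,dm(p_i). \tag{4.3}
$$

*The measure $dm$ is independent of $n$ and $t$, and has two parts.*

- *The first is a meromorphic differential along $\mathcal C$, indented at poles. Unless the data are a multi-soliton, it does not vanish identically on any arc.*
- *The second consists of meromorphic differentials on small circles around finitely many points $\zeta$ with $0<|x(\zeta)|<1$. Each has a pole of some order $m_\zeta\geq1$ at the center.*

*The function $\tau_n$ is entire in $t$.*

*Proof.* By parity, $\rho^j_{11}$ and $\lambda\rho^j_{12}$ are functions of $x$. At $t=0$, put

$$
\nu^j=\frac{\lambda\rho^j_{12}-g_1(1/p)\,\rho^j_{11}}{g_1(p)-g_1(1/p)}\ \frac{dx}{2\pi i\,x},\qquad j=0,1.
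$$

The sums of $\nu^j$ and of $g_1\nu^j$ over the two preimages of $x$ are $\rho^j_{11}\,dx/(2\pi ix)$ and $\lambda\rho^j_{12}\,dx/(2\pi ix)$. Thus $F=\sum_j\oint E_p\,\nu^j$ holds for the entries $F(2n)_{11}$ and $(G_n)_{12}$. By (2.12), it holds for all entries.

The differential $\nu^1$ is meromorphic for $|x|<1$, by Lemma 2.2. By (A), $\nu^0$ is meromorphic on the connected region $e^{-\eta_*}-\delta<|x|<1$, and $\rho^0$ is analytic near the unit circle. Moving both contours to $\mathcal C$ crosses finitely many poles. With Lemma 2.4, we obtain

$$
F(k,t)=\int E_p(k)\,e^{t\Omega(p)}\,\nu ,
$$

where $\nu$ consists of $\nu^0+\nu^1$ on $\mathcal C$ and finitely many residue circles. If $\nu^0+\nu^1$ vanishes on an arc, it vanishes identically, and the data are a multi-soliton.

By parity, the indices $(n+1,1),(n+2,2),(n+3,1),\dots$ span an invariant block of $H_n$. For the kernel $E_p$, this block is

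$$
x^{n+1}\,(1,g_2,x,xg_2,\dots)^{\mathsf T}\,(1,g_1,x,xg_1,\dots).
$$

The product of the row at $p$ and the column at $p'$ is

$$
\frac{1+b_\alpha(p)b_\beta(p')}{1-x(p)x(p')}=\frac{(\beta+p)(\alpha+p')}{2c\,(p+p')}.
$$

The block of $H_n$ is thus a product of two Hilbert–Schmidt operators. Interchanging them and expanding the Fredholm determinant gives the series in (4.3), with $dm=(\alpha-p)(\beta-p)\nu/(2c)$. The series is entire by Hadamard's inequality.

On the other hand, Eq. (2.10) reduces the same block of $I+H_n$, row by row, to triangular form with diagonal $\Delta_{n+1},\Delta_{n+2},\dots$. The determinant of the remaining block tends to 1. Hence $\tau_n=\prod_{l>n}\Delta_l$, which is the left-hand side of (4.3). ∎

Write $\Omega_1=\Omega(\zeta_1)$. In the complex case, let

$$
A=\Big(\frac{\zeta_1-\zeta_2}{\zeta_1+\zeta_2}\Big)^2=\Big(\frac{|\zeta_1|^2-1}{|\zeta_1|^2+1}\Big)^2\in(0,1).
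$$

The behavior of $\tau_n$ near the line $n=vt$ is as follows (see Appendices A.3 and A.4).

**Lemma 4.3.** *Assume (A), and suppose that the data are not a multi-soliton. There are real times $t_n=n/v+O(\log n)$, numbers $\mathcal N_n\neq0$, and constants $\Omega_0$, $w_1\neq0$ and $w_2$ with the following property. For each admissible phase $\varphi$, along a subsequence of $n\to\infty$,*

$$
\frac{\tau_n(t_n+\theta)}{\mathcal N_ne^{\Omega_0\theta}}\to\mathcal G_\varphi(\theta):=1+w_1e^{i\varphi+\Omega_1\theta}+w_2e^{-i\varphi+\Omega_1^*\theta}+Aw_1w_2e^{(\Omega_1+\Omega_1^*)\theta} \tag{4.4}
$$

*locally uniformly in $\theta\in\mathbb C$. In the complex case, every real $\varphi$ is admissible. In the real case, the terms containing $w_2$ are absent, and $\varphi=0,\pi$ are admissible.*

### 4.3 Unboundedness and blow-up

**Theorem 4.4.** *Let the initial data satisfy (1.3), (1.4) and (A), and suppose that they are not a multi-soliton.*

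*(a) If $\mu>\mu_*$, in particular if $\sqrt\mu\ge1.04$, then*

$$
\sup_{0\le t<t_{\max}}\ \sup_n\,(|Q_n(t)|+|R_n(t)|)=\infty .
$$

*(b) If $R_n=Q_n^*$, then $t_{\max}<\infty$ for every $\mu>1$.*

*Proof.* (a) Suppose that the solution is bounded, so that $t_{\max}=\infty$. Picard iteration in complex time extends it to a half-strip $\operatorname{Re}t>0$, $|\operatorname{Im}t|<\delta$. By Gronwall's inequality, the extension is holomorphic in the space defined by (1.3). By (2.1), $a_l\ne0$ there for $l\ge N$. Eq. (4.3) continues analytically, so $\tau_n$ has no zero in the half-strip for $n\ge N$.

We now show that some $\mathcal G_\varphi$ has a real zero. By Lemma 4.1, the complex case holds. As $\varphi$ and $\theta$ run over $\mathbb R$, the number $\xi=w_1e^{i\varphi+\Omega_1\theta}$ runs over $\mathbb C\setminus\{0\}$. With $w=w_2/w_1^*$,

$$
\mathcal G_\varphi(\theta)=1+\xi+w\,\xi^*(1+A\xi). \tag{4.5}
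$$

On the circle $|\xi|=A^{-1/2}$, the functions $1+\xi$ and $\xi^*(1+A\xi)$ have equal moduli. Their winding numbers are $1$ and $-1$.

If $|w|=1$, their quotient takes the value $-w$ on this circle. If $|w|\ne1$, the function (4.5) has winding number $\pm1$ and so vanishes inside the circle. In both cases it has a zero, and this zero is not $\xi=0$.

By (4.4) and Hurwitz's theorem, infinitely many $\tau_n$ have zeros with $\operatorname{Re}t\to\infty$ and $\operatorname{Im}t\to0$. This is a contradiction.

(b) Suppose that $t_{\max}=\infty$. For large $l$, $a_l(t)$ is real, initially positive and never zero. Thus $\tau_n(t)>0$ for all large $n$ and all $t\geq0$.

Pass to a further subsequence on which $\mathcal N_n/|\mathcal N_n|\to e^{i\vartheta}$. Then $e^{i\vartheta+\Omega_0\theta}\mathcal G_\varphi(\theta)\ge0$ for real $\theta$. Since $\mathcal G_\varphi\to1$ as $\theta\to-\infty$, the constant $\Omega_0$ is real and $e^{i\vartheta}=1$. Hence $\mathcal G_\varphi\ge0$ on $\mathbb R$ for every admissible $\varphi$.

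In the real case, this says that $1\pm w_1e^{\Omega_1\theta}\ge0$ for both signs and all $\theta$, which is false. In the complex case, (4.5) must be real for all $\xi$, which forces $w=1$. Its value at $\xi=-1$ is then $A-1<0$, again a contradiction. ∎

**Corollary 4.5.** *Let the data satisfy (1.3) and (1.4). Suppose that they agree for all large positive $n$, but not for all $n$, with a multi-soliton having $Q_nR_n\ne1$ at every site. Then conclusions (a) and (b) of Theorem 4.4 hold.*

*Proof.* By Lemma 3.3, the data satisfy (A) and are not a multi-soliton. ∎

The corollary has the following consequences. None of them requires a condition on the size or the genericity of the perturbation.

**Case 4.1.** For Eq. (1.1) with $\mu>\mu_*$, every nonconstant datum that equals $Q_\pm$ for all large $\pm n$ gives an unbounded solution.

**Case 4.2.** For $\mu>\mu_*$, every change of the oscillating soliton (3.2) at finitely many sites gives an unbounded solution. The same holds for any multi-soliton with $Q_nR_n\neq1$ under large NZBCs, including breathers.

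**Case 4.3.** For the local defocusing AL equation, every nonzero finitely supported perturbation of a constant background of amplitude greater than 1 blows up in finite time. For Eq. (1.1) with any $\mu>1$, the data of Case 4.1 blow up in finite time if they are even with $\sigma=1$, or odd with $\sigma=-1$.

The exception for multi-solitons in Theorem 4.4 is necessary. The soliton (3.2) is bounded, and the local equation has regular breathers [6, 9].

## 5. Conclusions

We have constructed an IST for Eq. (1.1) whose scattering data form a single sequence that solves the linearized equation. It needs no information on the zeros of the scattering coefficients and applies to all boundary values with $\sigma Q_+Q_-^*\neq1$. When $Q_nR_n\neq1$ initially, the inverse problem is uniquely solvable throughout the lifespan, and its first failure is the blow-up time. Under large NZBCs with $\mu>\mu_*$, every bounded solution satisfying (A) is a multi-soliton. For the local reduction, every global solution satisfying (A) is a multi-soliton, for all $\mu>1$.

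Two questions remain open for data with $R_n\neq Q_n^*$. Theorem 4.4(a) does not decide whether the solution becomes unbounded in finite or infinite time. It also leaves out the narrow range $1<\mu\le\mu_*$, where the real case of Lemma 4.1 may occur and the limit (4.4) need not have a real zero.

## Appendix A

### A.1 Proof of Eq. (2.2)

We use $TS^{-1}=a_n$, $S^{-1}T=a_{n-1}$, $Tf_n=f_{n+1}T$, $a_n=\kappa^{-2}-q_n^2$ and $J\sigma_3=\sigma_3(S^{-1}-B_n+T)$. They give $[P,J]=\varepsilon\sigma_3(C_2T^2+C_1T+C_0)$, where

$$
\begin{aligned}
C_2&=B_{n+2}+B_n+h_{n+1}-h_n=0,\\
C_1&=a_{n+1}-a_{n-1}-h_nB_{n+1}-B_nh_n=[q_n,h_n],\\
C_0&=a_{n-1}h_{n-1}-a_nh_n-2B_n .
\end{aligned}
$$

By (2.1), this is $\dot T+\dot B_n=\dot J$. The same rules show that

$$
\kappa J-L=\kappa\begin{pmatrix}S^{-1}&(q_{n-1})_{12}\\-(q_n)_{21}&T\end{pmatrix}
$$

is a two-sided inverse of $L$.

### A.2 Proof of Lemma 4.1

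*Uniqueness of the maximum.* By (4.1), $\Omega^2=4\mu^2(1-E^2)$, where

$$
E=u+iw=\frac{2+r^2(x+x^{-1})}{2\mu}.
$$

On $|x|=e^{-\eta}$, the point $E$ traces an ellipse with center $u_0=1/\mu<1$ and semiaxes $\ell_1=r^2\cosh\eta/\mu$ and $\ell_2=r^2\sinh\eta/\mu$.

Let $h=\omega(\eta)/(2\mu)$. Squaring twice shows that $|\operatorname{Re}\sqrt{1-E^2}|\le h$ is equivalent to

$$
(u^2+h^2)(h^2-w^2)\ge h^2,
$$

with the same cases of equality. This holds on the whole ellipse, so $h>\ell_2$ and $u^2+h^2\ge1$ there. Eliminating $w$, and writing $m=\ell_1^2(h^2-\ell_2^2)/\ell_2^2>0$, we get

$$
f(u):=(u^2+h^2)\big((u-u_0)^2+m\big)\ge h^2\ell_1^2/\ell_2^2,\qquad |u-u_0|\le\ell_1 .
$$

On this interval,

$$
f''\ge2(u-u_0)^2+8u(u-u_0)+2\ge2-\tfrac85u_0^2>0 .
$$

Equality therefore holds at exactly one $u$, and the maximizing $x$ is unique up to conjugation. Since $\Omega(1/p)=-\Omega(p)$, exactly one point $p$ above each such $x$ is a maximizer.

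*Criticality.* The $\eta$-derivative of $\operatorname{Re}\Omega$ is the same at conjugate maximizers. Hence $\omega$ is differentiable, with this derivative. At $\eta_*$, minimality gives $\omega'=v$, and the angular derivative of $\operatorname{Re}\Omega$ vanishes. So at each maximizer,

$$
\frac{d\Omega}{d\log x}=-v\neq0,\qquad \Phi'=0. \tag{A.1}
$$

On $\mathcal C$ we also have $\operatorname{Re}\Phi=\operatorname{Re}\Omega/v-\eta_*\le0$.

*Nonreal maximizer.* If $x$ is not real, then $w\neq0$ and $f'(u)=0$. Since $f'(0)=-2u_0h^2$, we have $u\ne0$. Thus $E^2$ is not real, and neither is $\Omega$.

*Real maximizer.* If $x>0$, then $E>1$ and $\operatorname{Re}\Omega=0$. A real maximizer is therefore $x=-e^{-\eta}$. There $\Omega^2=D(4\mu-D)>0$, with $D=2r^2(1+\cosh\eta)$. The condition $\eta\,\partial_\eta\Omega=\Omega$ reads

$$
y(2\mu-D)=4\mu-D,\qquad y=\eta\tanh(\eta/2).
$$

Since $0<D<4\mu$, it forces $y>2$ and

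$$
1-\frac1\mu=\frac{y-2}{(y-1)(1+\cosh\eta)}.
$$

Thus $\mu\le\mu_*$.

Finally, $2<y<\eta$ and $1+\cosh\eta>e^2(\eta-1)/2$. The supremum in (4.2) is therefore at most

$$
\sup_{\eta>2}\frac{2(\eta-2)}{e^2(\eta-1)^2}=\frac1{2e^2}<\frac1{14},
$$

which gives $\mu_*<14/13$.

### A.3 Contribution of one critical point

Let $\zeta$ be $\zeta_1$ or $\zeta_2$. Write $t=n/v+s$, with $|s|$ between two fixed positive multiples of $\log n$. By (A.1), $u=\Omega(p)-\Omega(\zeta)$ is a local coordinate, and

$$
x^ne^{t\Omega}=y_\zeta\,e^{n(\Phi-\Phi(\zeta))}e^{su},\qquad y_\zeta=x(\zeta)^ne^{t\Omega(\zeta)}.
$$

In another local coordinate $w$, we have $\Phi-\Phi(\zeta)=-w^d$ with $d\ge2$.

The two half-arcs of $\mathcal C$ at $\zeta$ lie in $\operatorname{Re}w^d>0$ and leave in opposite directions, so they lie in different sectors. We deform them onto two distinct short rays $w^d>0$, joined by an arc of $|w|=n^{-1/d}$. If a residue circle is centered at $\zeta$, we give it the same radius.

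Let $\mathcal L_n$ be the measure $e^{n(\Phi-\Phi(\zeta))}dm$ on these pieces. Rescaling $w$ by $n^{-1/d}$ shows that, for a fixed $j_0$,

$$
\int|u|^je^{|su|}\,|d\mathcal L_n|\le C_j\,n^{(j_0-j)/d},\qquad j\geq0. \tag{A.2}
$$

It also shows that each moment $\mathcal L_n(u^j)$ has a complete asymptotic expansion in integer powers of $n^{-1/d}$.

Let $V$ be the Vandermonde determinant. Let $h$ be symmetric, holomorphic and bounded on a fixed polydisc that contains these pieces well inside it. Define

$$
Z_k[h]=\frac1{k!}\int h(u)\,V(u)^2\,e^{s(u_1+\dots+u_k)}\,d\mathcal L_n^{\otimes k}.
$$

The following lemma allows degenerate critical points, as well as zeros and poles of $dm$ at $\zeta$.

**Lemma A.1.** *There are constants $C_k\neq0$ and $e_k\in\mathbb R$, and integers $\delta_k\ge0$, such that*

$$
Z_k[h]=z_k\big(h(0)+O(\|h\|_\infty/|s|)\big),\qquad z_k=C_kn^{-e_k}s^{\delta_k}. \tag{A.3}
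$$

*Moreover, $z_{k+1}z_{k-1}/z_k^2=O(|s|^{-2})$ for each $k\geq1$, and $e_{k+1}-e_k\to\infty$ as $k\to\infty$.*

*Proof.* Regard the moments as elements of the field of formal Laurent series in $n^{-1/d}$. Consider the vectors $v_l=(\mathcal L_n(u^{l+i}))_{i=0}^{k-1}$ for $l\ge0$. We first show that they span a space of dimension $k$.

Let $m_0$ be the order at $\zeta$ of the density on $\mathcal C$, which is finite by Lemma 4.2. For large $j$, the residue circle contributes nothing, and

$$
\mathcal L_n(u^j)=C\,u'(0)^j\,n^{-(j+m_0+1)/d}\big(I_{j+m_0}+O(n^{-1/d})\big),\qquad
I_j=(\epsilon_1^{j+1}-\epsilon_2^{j+1})\,\Gamma\Big(\frac{j+1}d\Big).
$$

Here $C\neq0$, $u'=du/dw$, and $\epsilon_1\ne\epsilon_2$ are $d$th roots of unity. A nonzero linear form annihilating every $v_l$ would give, at leading order, a nontrivial recurrence with constant coefficients for all large $I_j$. This is impossible. Indeed, $\Gamma((j+1)/d)/\Gamma(j/d)\to\infty$, and the periodic factor is not identically zero.

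For a partition $\pi$ with at most $k$ parts, let $S_\pi$ be the Schur polynomial. Andréief's identity gives

$$
A_\pi:=\frac1{k!}\int S_\pi V^2\,d\mathcal L_n^{\otimes k}=\pm\det(v_{l_1},\dots,v_{l_k}),\qquad l_i=\pi_i+k-i .
$$

Thus some $A_\pi$ is a nonzero series. By (A.2), $A_\pi=O(n^{(kj_0-k(k-1)-|\pi|)/d})$. So there is a largest order of magnitude $n^{-e_k}$ among the $A_\pi$. It is attained by finitely many partitions, which we call extremal, and

$$
e_k\ge k(k-1-j_0)/d. \tag{A.4}
$$

Exactly one extremal partition has maximal size. To see this, express all the $v_l$ in the basis given by one extremal minor, and let $n\to\infty$. By Cramer's rule, the limit is a complex matrix with finitely many nonzero columns. Its nonzero maximal minors are exactly the extremal ones. Choose a basis of its columns greedily from the right. The indices of this basis dominate, term by term, those of every other basis, so it has the unique largest index sum. Let $\delta_k$ be the size of the corresponding partition.

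Now expand $he^{s\sum u_i}$ in Schur polynomials up to a high fixed degree. The Taylor remainder is negligible by (A.2). The coefficient of $S_\pi$ is a polynomial in $s$ of degree at most $|\pi|$, with coefficients $O(\|h\|_\infty)$. Its coefficient of $s^{|\pi|}$ is $h(0)f^\pi/|\pi|!$, where $f^\pi>0$ is the number of standard tableaux of shape $\pi$. Nonextremal partitions lose a factor $n^{-1/d}$, which outweighs any power of $s$. This proves (A.3).

Finally, $Z_k[1]=\det(\partial_s^{i+j}Z_1[1])_{i,j=0}^{k-1}$. Sylvester's identity gives

$$
Z_{k+1}[1]\,Z_{k-1}[1]/Z_k[1]^2=\partial_s^2\log Z_k[1].
$$

Apply (A.3) and Cauchy's estimate on the disc of radius $|s|/2$ about $s$. The right-hand side is then $O(|s|^{-2})$. In particular $e_k$ is convex in $k$, and (A.4) gives $e_{k+1}-e_k\to\infty$. ∎

### A.4 Proof of Lemma 4.3

We treat the complex case. In the real case, omit everything attached to $\zeta_2$. Write $y_i=y_{\zeta_i}$, and let $z_k$ and $z'_k$ be the quantities (A.3) at $\zeta_1$ and $\zeta_2$.

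*Step 1: choice of times.* Fix a large $k$, and put $t_n=n/v+s_n$, where

$$
s_n\operatorname{Re}\Omega_1=(e_{k+1}-e_k)\log n-(\delta_{k+1}-\delta_k)\log\log n .
$$

Then $s_n\sim\gamma\log n$, and $\gamma$ can be made arbitrarily large by the choice of $k$. Let $\varphi_n=n\operatorname{Im}\Phi(\zeta_1)+s_n\operatorname{Im}\Omega_1$. At $t=t_n+\theta$,

$$
y_1z_{k+1}/z_k=(C+o(1))\,e^{i\varphi_n+\Omega_1\theta},\qquad C\neq0 .
$$

By Lemma A.1, each term $z_jy_1^j$ with $j\neq k,k+1$ is $o(z_ky_1^k)$.

Each ratio $y_2z'_{j+1}/z'_j$ has modulus asymptotic to a constant times powers of $n$ and $\log n$. For large $j$ it tends to zero. Let $l$ be the first index for which it stays bounded. Then

$$
y_2z'_{l+1}/z'_l=(C'+o(1))\,e^{-i\varphi_n+\Omega_1^*\theta},
$$

where $C'$ may be zero. Each term $z'_jy_2^j$ with $j\neq l,l+1$ is $o(z'_ly_2^l)$.

We now split the series (4.3) according to the numbers of variables near $\zeta_1$, near $\zeta_2$, on each remaining residue circle, and on the rest of the contour. We use Cauchy's formula

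$$
\det\Big[\frac1{p_i+p_j}\Big]=\prod_i\frac1{2p_i}\prod_{i<j}\Big(\frac{p_i-p_j}{p_i+p_j}\Big)^2. \tag{A.5}
$$

*Step 2: residue circles.* Consider $j$ variables on a circle around $\zeta\neq\zeta_1,\zeta_2$, and again write $y_\zeta=x(\zeta)^ne^{t\Omega(\zeta)}$. The squared Vandermonde factor has degree $j(j-1)$. The residue involves only degrees up to $j(m_\zeta-1)$. This gives three cases.

- For $j>m_\zeta$, the integral vanishes.
- For $j=m_\zeta$, it is a nonzero constant times $y_\zeta^{m_\zeta}$ times the remaining factors evaluated at $\zeta$.
- For $j<m_\zeta$, shrinking the radius to $1/n$ bounds it by $O(n^{m_\zeta^2}|y_\zeta|^j)$.

If $\operatorname{Re}\Phi(\zeta)<0$, then $y_\zeta$ is exponentially small. If $\operatorname{Re}\Phi(\zeta)\ge0$, then $\operatorname{Re}\Omega(\zeta)>0$ and $|y_\zeta|\ge n^{\gamma\operatorname{Re}\Omega(\zeta)-o(1)}$. For large $\gamma$, a single choice therefore dominates all the others by a positive power of $n$. It has $j=0$ in the first situation and $j=m_\zeta$ in the second. Denote the resulting product of the $y_\zeta^{m_\zeta}$ by $\mathcal Y$.

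*Step 3: truncation.* Since $(p+p')^{-1}=\int_0^\infty e^{-py}e^{-p'y}dy$, Andréief's identity gives

$$
\Big|\det\Big[\frac1{p_i+p_j}\Big]\Big|\le\det\Big[\frac1{p_i+p_j^*}\Big]=\prod_i\frac1{2\operatorname{Re}p_i}\prod_{i<j}\Big|\frac{p_i-p_j}{p_i+p_j^*}\Big|^2 .
$$

Each factor in the last product is at most 1, so any of them may be dropped.

By (A.2), a group of $j$ variables near $\zeta_i$ contributes at most $C_jn^{j(j_0-j+1)/d}|y_i|^j$. Here $|y_i|$ is bounded by a fixed power of $n$. Given $M$, choose $j_1$ such that this contribution is at most $n^{-M}$ for $j_1\le j<2j_1$ and large $n$. Any larger set of variables splits into groups of these sizes.

Summing with the factors $1/j!$, all $j\ge j_1$ together contribute $O(n^{-M})$. The full sum at each critical point is bounded by a power of $n$ that does not depend on $M$. Each variable on the rest of the contour contributes an exponentially small factor.

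For large $M$, up to an error $o(\mathcal Y)$, we may therefore keep only the terms with fewer than $j_1$ variables at each critical point and none on the rest of the contour.

*Step 4: the limit.* Apply (A.3) at the two critical points in turn to the finitely many remaining terms. By Steps 1 and 2, only four terms survive. They have $k$ or $k+1$ variables at $\zeta_1$, and $l$ or $l+1$ variables at $\zeta_2$. The error in Step 3 is negligible, because $z_ky_1^k$ and $z'_ly_2^l$ are bounded away from zero.

By (A.5), the term with $k_1$ and $k_2$ variables is asymptotic to

$$
c_{k_1}c'_{k_2}\,A^{k_1k_2}\,z_{k_1}z'_{k_2}\,y_1^{k_1}y_2^{k_2}\,\mathcal Y,
$$

with nonzero constants $c_{k_1}$ and $c'_{k_2}$. The $(k,l)$ term has the form $\mathcal N_ne^{\Omega_0\theta}(1+o(1))$. Dividing by it gives $\mathcal G_{\varphi_n}(\theta)+o(1)$, with $w_1\ne0$.

It remains to find the limit points of $e^{i\varphi_n}$. In the real case, $e^{\Phi(\zeta_1)}=-1$ and $\Omega_1$ is real, so $e^{i\varphi_n}=(-1)^n$.

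In the complex case, $\operatorname{Im}\Omega_1\ne0$, $s_n\to\infty$ and $s_{n+1}-s_n\to0$. Suppose first that $\operatorname{Im}\Phi(\zeta_1)/(2\pi)$ is rational. Along a suitable arithmetic progression, $\varphi_n\equiv s_n\operatorname{Im}\Omega_1$ modulo $2\pi$, so every point of the unit circle is a limit point. If the number is irrational, the nonempty closed set of limit points is invariant under an irrational rotation, so it is again the whole circle. This completes the proof.
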